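\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\para}{\mathrm{para}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\QF}{\mathcal{QF}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\psl}{\mathrm{PSL}_2(\mathbb C)}
\newcommand{\mln}{\mathcal{ML}_{\mathbb N}}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\St}{\widetilde S}

\begin{document}
\title{An elementary proof of Ito's continuity theorem for grafting maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ito proved that the grafting maps, extended to $b$-groups by Bromberg's
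construction, are continuous along standardly convergent sequences of
quasifuchsian groups. We give a short two-dimensional proof. Convergence
follows from the stability of Schottky groups, and divergence from the
computation of one intersection number.
\end{abstract}

\section{Introduction}

This paper concerns the branches of the inverse of the holonomy map over
quasifuchsian space, and their limits at its boundary.

Let $S$ be a closed oriented surface of genus at least two, $P(S)$ its space
of marked projective structures, and $\widehat P(S)=P(S)\cup\{\infty\}$ the
one-point compactification. Write $\mln$ for the set of multicurves on $S$
with positive integral weights, including the empty multicurve $0$. Grafting
along $\lambda\in\mln$ defines a map $\Psi_\lambda$ from quasifuchsian space
$\QF$ to $P(S)$, such that $\Psi_\lambda(\rho)$ has holonomy $\rho$. Goldman
\cite{Go} showed that every structure with quasifuchsian holonomy arises in
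this way.

Let $B:T(S)\times T(\bar S)\to\QF$ be simultaneous uniformization. A sequence
$\rho_n=B(X_n,\bar Y_n)$ with a limit in $\partial\QF$ converges
\emph{standardly} if the $X_n$ or the $\bar Y_n$ stay in a compact set. The
limits of these two kinds form sets $\partial^+\QF$ and $\partial^-\QF$, whose
union is written $\partial^\pm\QF$. Using a construction of Bromberg
\cite{Br}, Ito \cite{It} extended $\Psi_\lambda$ to a map
$\QF\sqcup\partial^\pm\QF\to\widehat P(S)$. The extension is discontinuous
along the sequences of Anderson and Canary \cite{AnCa}; see \cite{Mc,It2}.
Our purpose is to reprove the main theorem of \cite{It}.

\begin{theorem}[Ito]\label{main}
If $\rho_n\in\QF$ converges standardly to $\rho_\infty\in\partial^\pm\QF$,
then $\Psi_\lambda(\rho_n)\to\Psi_\lambda(\rho_\infty)$ in $\widehat P(S)$
for all $\lambda\in\mln$.
\end{theorem}

We work with injective developing maps $h$, of either orientation, in place
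of representations. The structure $\Psi_\lambda(\rho)$ is glued from pieces
of the sphere cut out by such a map, and we denote it also by
$\Gr_\lambda(h)$ (see \S3). Theorem \ref{main} then reduces to the following
statement, in which the holonomies need not be quasifuchsian.

\begin{theorem}\label{cont}
Let $\lambda\ne0$, and let $h_n\to h_\infty$ be injective developing maps.
Then $\Gr_\lambda(h_n)\to\Gr_\lambda(h_\infty)$ in $\widehat P(S)$.
\end{theorem}

Putting $\Q_0=\Psi_0(\QF)$, we also recover \cite[Corollary 1.2]{It}.

\begin{corollary}[Ito]\label{cor}
The map $\Psi_\lambda\circ\Psi_0^{-1}:\Q_0\to\widehat P(S)$ has a continuous
extension to the closure of $\Q_0$ in $P(S)$.
\end{corollary}

The only earlier proof of Theorem \ref{main} that we know is Ito's. When
$\Psi_\lambda(\rho_\infty)\ne\infty$, he lifts $\rho_n$ by a local inverse of
the holonomy map and identifies the grafting multicurves of the lifts. This
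takes Goldman's classification, a finiteness theorem, and a study of the
geometric limit of the groups. When $\Psi_\lambda(\rho_\infty)=\infty$, he
compares $\rho_n$ with a pinching sequence having the same limit. That
sequence comes from the work of Brock, Bromberg, Evans and Souto \cite{BBES},
and so from the drilling theorem.

None of these tools is used here. In the first case we observe that the
pieces of $\Gr_\lambda(h)$ vary continuously. In the second case the two
fixed points of some loxodromic element collide. If the grafted structures
converged, we would find loops that wind between these points and yet stay a
definite distance away from them.

\begin{remark}
The material of \S2 is classical, and the construction in \S3 is that of
\cite{Br,It}. The idea of using conformally embedded annuli to prevent parts
of a grafted surface from collapsing is taken from \cite[\S\S4--5]{It}. The
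intersection number in \S4.2 is a planar relative of the wrapping numbers in
\cite{AnCa,BBCL}. We do not reprove Ito's finiteness theorem or his extension
of Goldman's theorem.
\end{remark}

\section{Preliminaries}

Convergence of maps means $C^\infty$ convergence on compact sets, unless
stated otherwise. We use two facts from calculus.

\begin{description}
\item[(I)] Let $u_n\to u$, where $u$ is a local diffeomorphism. If
$z_n\to u(x)$, then for large $n$ we have $z_n=u_n(x_n)$ with $x_n\to x$.
Hence $u$ is injective if all the $u_n$ are. Also, if each $u_n$ omits a
value $w_n$ on a fixed open set and $w_n\to w$, then $u$ omits $w$ there.

\item[(E)] Let $Z$ be a compact submanifold, possibly with boundary, of a
closed surface $R$. Maps $Z\to R$ converging to the inclusion eventually
extend to diffeomorphisms of $R$ converging to the identity.
\end{description}

The first is the inverse function theorem. For the second, write the maps as
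exponentials of small vector fields along $Z$, and extend the fields.

\subsection{Space of projective structures}

Let $\St$ be the universal cover of $S$. A \emph{developing map} with
\emph{holonomy} $\rho:\pi_1(S)\to\psl$ is a $\rho$-equivariant local
diffeomorphism $\St\to\Chat$. Its \emph{sign} $s$ is $1$ if it preserves
orientation and $-1$ otherwise. It defines a point of $P(S)$ or of
$P(\bar S)$ accordingly. Projective structures converge if and only if they
have convergent developing maps $f_n\to f_\infty$, and then the induced
complex structures and hyperbolic metrics on $S$ converge too. See \cite{Du}
for background.

\begin{description}
\item[(N)] Suppose that $f_n\to f_\infty$, that $f_n$ has holonomy
$g_n\rho_ng_n^{-1}$, and that $\rho_n$ converges on generators to a discrete
faithful $\rho_\infty$. Then a subsequence of $g_n^{-1}f_n$ converges to a
developing map with holonomy $\rho_\infty$.
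\end{description}

Indeed, the $g_n$ are bounded. Otherwise, for $o\in\mathbb H^3$, the points
$g_n^{-1}o$ would accumulate at a point of $\Chat$ fixed by the whole image
of $\rho_\infty$.

\subsection{Sequences in quasifuchsian space}

We write $\Omega_\Gamma$ for the region of discontinuity of a Kleinian group
$\Gamma$. Let $h$ be an injective developing map with holonomy $\rho$. Then
$\rho$ is faithful, its image $\Gamma$ is discrete, and $h(\St)$ is an
invariant component of $\Omega_\Gamma$, denoted $\Omega^+_\Gamma$ or
$\Omega^-_\Gamma$ according to the sign of $h$. We recall from \cite{Ma2}
that there is no other invariant component unless $\Gamma$ is quasifuchsian,
and that the parabolic elements correspond to the nontrivial powers of
finitely many disjoint simple closed curves. These curves form the
\emph{parabolic locus} $\para(\rho)$.

\begin{lemma}[Bers \cite{Be}]\label{bers}
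Let $\rho_n\in\QF$ converge standardly to $\rho_\infty$. Along a subsequence
there are injective developing maps $h_n\to h_\infty$ with holonomies
$\rho_n$ and $\rho_\infty$. Their sign is $1$ if the $X_n$ are bounded, and
$-1$ if the $\bar Y_n$ are bounded.
\end{lemma}

\begin{proof}
Say the $X_n$ are bounded; the other case is symmetric. Let $\Gamma_n$ be the
image of $\rho_n$. The structures $\Omega^+_{\Gamma_n}/\Gamma_n$ lie over a
compact subset of $T(S)$. Their Schwarzian derivatives $\varphi_n$ on the
unit disk satisfy Nehari's bound $(1-|z|^2)^2|\varphi_n(z)|\le6$ for
univalent maps \cite{Ne}. So a subsequence converges in $P(S)$. Now apply (N)
and (I).
\end{proof}

\subsection{Schottky groups}

Let $D\subset\Chat$ be the closed region outside $2m\ge2$ disjoint closed
disks with smooth boundaries $C_1,C_1',\dots,C_m,C_m'$. M\"obius maps taking
the outside of $C_i$ onto the inside of $C_i'$ freely generate a
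\emph{Schottky group}, whose region of discontinuity is tiled by the
translates of $D$. By Maskit \cite{Ma1}, every nontrivial, finitely
generated, free, purely loxodromic Kleinian group with nonempty region of
discontinuity is of this form. We need a relative version of the well-known
stability of these groups (cf.\ \cite{Ch}).

\begin{lemma}\label{schottky}
Let $\rho_n\to\rho_\infty$ be representations of a group $H$, where
$\rho_\infty$ is an isomorphism onto a Schottky group. Let
$Z\subset\Omega_{\rho_\infty(H)}$ be the preimage of a compact subsurface of
$R=\Omega_{\rho_\infty(H)}/H$, and let $u_n:Z\to\Chat$ be equivariant maps
converging to the inclusion. Then for large $n$ the group $\rho_n(H)$ is
Schottky, and the $u_n$ extend to equivariant diffeomorphisms
$q_n:\Omega_{\rho_\infty(H)}\to\Omega_{\rho_n(H)}$ with $q_n\to\id$.
\end{lemma}

\begin{proof}
Take $D$ as above, with $C_i'=\rho_\infty(\gamma_i)C_i$. By (E), there are
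diffeomorphisms of $\Chat$, converging to the identity, that equal the
identity near $C_i$ and $\rho_n(\gamma_i)\rho_\infty(\gamma_i)^{-1}$ near
$C_i'$. They carry $D$ to a region of the same kind for the generators
$\rho_n(\gamma_i)$. Their restrictions to $D$ therefore extend to equivariant
diffeomorphisms $v_n:\Omega_{\rho_\infty(H)}\to\Omega_{\rho_n(H)}$ with
$v_n\to\id$. For large $n$, the maps $v_n^{-1}u_n$ descend to maps $Z/H\to R$
converging to the inclusion. Extend these by (E), lift the extensions to
equivariant maps $t_n\to\id$, and put $q_n=v_nt_n$.
\end{proof}

\section{Grafting}

We recall the definition of $\Psi_\lambda$ from \cite[\S3]{Br} and
\cite[\S\S3.1--3.2]{It}, written in the universal cover. Fix a reference
hyperbolic metric on $S$, realize $\lambda\ne0$ by geodesics, and fix
disjoint closed collars of them. The lifts of these geodesics to $\St$ are
the \emph{leaves}. The closures of the components of their complement are the
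\emph{plaques}. The stabilizer $H_\ell$ of a leaf $\ell$ is cyclic, and the
stabilizer $H_F$ of a plaque $F$ is free of finite rank at least two.

Let $h$ be an injective developing map, with sign $s$ and holonomy $\rho$.

\begin{definition}[Admissible]\label{adm}
The pair $(\lambda,h)$ is \emph{admissible} if either $s=1$ and no curve of
$\para(\rho)$ is a component of $\lambda$, or $s=-1$ and every curve of
$\para(\rho)$ crosses $\lambda$.
\end{definition}

By \S\S2.2--2.3, this says that all the groups $\rho(H_\ell)$ are Schottky
and, when $s=-1$, that all the groups $\rho(H_F)$ are Schottky as well.

\begin{definition}[Grafting]\label{graft}
If $(\lambda,h)$ is not admissible, put $\Gr_\lambda(h)=\infty$. Otherwise
associate to each plaque $F$ the \emph{block}
\[
P_F=\begin{cases}
h(F)& (s=1),\\
\Omega_{\rho(H_F)}-h(\Int F)& (s=-1),
\end{cases}
\]
and to each leaf $\ell$ the \emph{strip} $A_\ell$ obtained by cutting the
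twice punctured sphere $\Omega_{\rho(H_\ell)}$ open along $h(\ell)$. Whenever
$F$ and $F'$ meet along a leaf $\ell$ of weight $k$, join $P_F$ to $P_{F'}$
by a chain of copies of $A_\ell$. Use $k$ copies if $s=1$, and $k-1$ copies
if $s=-1$. Consecutive pieces are glued by the identity of $h(\ell)$, from
opposite sides of this arc.

The group $\pi_1(S)$ acts on the glued surface through $\rho$, and the
natural maps of the pieces to $\Chat$ form an equivariant local
diffeomorphism $f$. The glued surface is equivariantly diffeomorphic to
$\St$, so that $f$ becomes a developing map, of sign $1$ in both cases. It
defines $\Gr_\lambda(h)\in P(S)$.
\end{definition}

For $\rho\in\QF\sqcup\partial^\pm\QF$ one sets
$\Psi_\lambda(\rho)=\Gr_\lambda(h)$, where $h$ is any injective developing
map with holonomy $\rho$. The cases $s=1$ and $s=-1$ are Definitions I and II
of \cite{It}, and they agree on $\QF$. (For a Fuchsian group with geodesic
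leaves, a block of sign $-1$ is a block of sign $1$ with half a strip
attached along each side. The general case follows by quasiconformal
conjugation.)

For $\lambda=0$ one sets $\Psi_0(\rho)=\Omega^+_\Gamma/\Gamma$ on
$\QF\sqcup\partial^+\QF$. On $\partial^-\QF$ there is no such structure on
$S$, with or without parabolics, and $\Psi_0$ is understood to be $\infty$.

We call the lines along which the pieces are glued, and also their images in
$S$, the \emph{seams}. The seams in $S$ have disjoint collars, each a
conformal copy of the fixed collar of the corresponding curve of $\lambda$,
with the complex structure induced by $h$. Indeed, since $h$ is injective,
each piece contains disjoint $h$-images of half-collars along its boundary
lines, and opposite halves meet at each seam.

\section{Continuity}

In this section we prove Theorem \ref{cont}. Let $\rho_n\to\rho_\infty$ be
the holonomies of $h_n\to h_\infty$. We may assume that all these maps have
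the same sign $s$.

\subsection{Case where $\Gr_\lambda(h_\infty)\in P(S)$}

The maps $u_n=h_nh_\infty^{-1}$ on $h_\infty(\St)$ are equivariant and
converge to the inclusion. For large $n$ we map each piece of
$\Gr_\lambda(h_\infty)$ onto the corresponding piece for $h_n$ by a
diffeomorphism $q_n$, as follows.

For a block with $s=1$, take $q_n=u_n$. For a strip $A_\ell$, apply Lemma
\ref{schottky} to $H_\ell$, taking for $Z$ the $h_\infty$-image of the collar
of $\ell$. For a block $P_F$ with $s=-1$, apply it to $H_F$, taking for $Z$
the $h_\infty$-image of the union of $F$ and the collars of its boundary
leaves. The lemma gives a diffeomorphism of regions of discontinuity that
takes $h_\infty(\ell)$ onto $h_n(\ell)$, respectively $h_\infty(F)$ onto
$h_n(F)$. It therefore takes piece onto piece.

Do this for one piece in each of the finitely many $\pi_1(S)$-orbits, and
extend by equivariance. The lemma also shows that $(\lambda,h_n)$ is
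admissible for large $n$. On both sides of every seam the maps $q_n$ equal
$u_n$, so they fit together to form an equivariant diffeomorphism $\phi_n$ of
the glued surfaces. On each piece, the maps of Definition \ref{graft} satisfy
$f_n\phi_n=q_nf_\infty$. Since $q_n\to\id$ and a compact set meets only
finitely many pieces, $f_n\phi_n\to f_\infty$. Thus
$\Gr_\lambda(h_n)\to\Gr_\lambda(h_\infty)$. \qed

\subsection{Case where $\Gr_\lambda(h_\infty)=\infty$}

By Definition \ref{adm}, some geodesic $c$ of $\para(\rho_\infty)$ does not
cross $\lambda$ and has weight $k\ge0$ in $\lambda$, with $k\ge1$ if $s=1$.
Let $\tilde c$ be a lift of $c$, let $\gamma$ generate its stabilizer, and
let $p$ be the fixed point of the parabolic $\rho_\infty(\gamma)$.

Suppose that a subsequence of $\Gr_\lambda(h_n)$ converges in $P(S)$. By (N),
we may assume that these structures have developing maps $f_n\to f_\infty$
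with holonomies $\rho_n\to\rho_\infty$. For each finite $n$, the surface
$\St$ is then divided into blocks and strips, on which $f_n$ is the natural
map.

\medskip\noindent
\emph{Step 1: we may assume that the seams do not depend on $n$.}
The collars of the seams give embeddings $e_n:N\to S$ of a fixed finite
disjoint union $N$ of open annuli. They are holomorphic in the convergent
local coordinates $h_n$ on $N$ and $f_n$ on $S$. By the Schwarz lemma they
are locally uniformly Lipschitz. So a subsequence converges locally
uniformly, and hence smoothly, to a holomorphic map $e_\infty$. This map is
nonconstant on each annulus, because the $e_n$ send the cores to essential
curves. By Hurwitz's theorem it is an embedding. By (E), there are
diffeomorphisms $\psi_n\to\id$ of $S$ with $\psi_ne_\infty=e_n$ on the cores.
Replace $f_n$ by $f_n\tilde\psi_n$, where $\tilde\psi_n\to\id$ are lifts.

\medskip\noindent
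\emph{Step 2: the pieces along $\tilde c$.}
For finite $n$ the pair $(\lambda,h_n)$ is admissible, so $\rho_n(\gamma)$ is
loxodromic. Its fixed points $a_n,b_n$ both tend to $p$. They are the ends of
the open arc $\alpha_n=h_n(\tilde c)$.

Let $V\subset\St$ be the interior of the union of the $\gamma$-invariant
pieces. It is connected and independent of $n$. If $k\ge1$, these pieces are
the blocks of the two plaques adjacent to $\tilde c$ and the strips between
them. If $k=0$, then $s=-1$ and there is just one piece, the block of the
plaque containing $\tilde c$. By Definition \ref{graft}, the interior of each
of these pieces is mapped into the complement of $\alpha_n\cup\{a_n,b_n\}$.
The seams in $V$ are $\gamma$-invariant lines, each mapped diffeomorphically
onto $\alpha_n$, and their number is
\[
r=k+1\quad(s=1),\qquad r=k\quad(s=-1).
\]
Thus $V\cap f_n^{-1}(\alpha_n)$ consists exactly of these $r$ lines.
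Moreover $f_n$ omits $a_n$ and $b_n$ on $V$, so $p\notin f_\infty(V)$ by (I).

\medskip\noindent
\emph{Step 3: a convergent sequence of loops.}
Cut $\St$ along all the lifts of $\lambda\cup c$, and consider the two
components adjacent to $\tilde c$. Their stabilizers have non-elementary
discrete images under $\rho_\infty$. So we can choose elements
$\beta_1,\beta_2$, one in each stabilizer, with $\rho_\infty(\beta_i)$
loxodromic. Neither is a power of $\gamma$. Hence their attracting fixed
points $\xi_1,\xi_2$ on the circle at infinity of $\St$ are separated by the
endpoints of $\tilde c$.

Each $\beta_i$ preserves the interior $V_i\subset V$ of a block (with
$V_1=V_2$ if $k=0$). We can therefore choose a piecewise smooth path
$L:\mathbb R\to V$ such that, for all large $t$,
\[
L(-t-1)=\beta_1L(-t)\in V_1,\qquad L(t+1)=\beta_2L(t)\in V_2 .
\]
It runs from $\xi_1$ to $\xi_2$. After a perturbation on a compact interval,
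it is transverse to $\tilde c$ and to the $r$ seams.

For finite $n$, both $f_n$ and $h_n$ map a block $P_F$ into
$\Omega_{\rho_n(H_F)}$. So both omit the fixed points of $\rho_n(\beta_i)$ on
$V_i$, and by (I) this remains true for $n=\infty$. Each tail of $f_nL$ or
$h_nL$ is thus the forward $\rho_n(\beta_i)$-orbit of a compact arc missing
the repelling fixed point. Since $\rho_n(\beta_i)$ converges to a loxodromic
element, these tails tend to its attracting fixed point, uniformly for large
$n\le\infty$. The paths $f_nL$ and $h_nL$ therefore have the same two
endpoints. Adding these points, we obtain loops
\[
\sigma_n=(f_nL)*(h_nL)^{-1}
\]
that converge uniformly to $\sigma_\infty$.

The loop $\sigma_\infty$ misses $p$. For $f_\infty L$ this follows from
Step 2. The path $h_\infty L$ lies in the region of discontinuity. The two
endpoints differ from $p$ because, in a discrete group, a loxodromic and a
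parabolic have no common fixed point. Hence, for large $n$, the loop
$\sigma_n$ misses a round disk about $p$ that contains $a_n$ and $b_n$. It is
then null-homotopic in $\Chat-\{a_n,b_n\}$, where $\alpha_n$ is a properly
embedded line. So the algebraic intersection number satisfies
\begin{equation}\label{zero}
\sigma_n\cdot\alpha_n=0 .
\end{equation}

\medskip\noindent
\emph{Step 4: counting the intersections.}
Orient $\tilde c$ and the $r$ seams in the direction of $\gamma$, and
$\alpha_n$ in the direction of $\rho_n(\gamma)$. The lines in $\St$ all have
the same endpoints at infinity, and these separate $\xi_1$ from $\xi_2$. So
$L$ has the same intersection number $\varepsilon=\pm1$ with each of them.
Since $f_n$ preserves orientation, Step 2 gives
$(f_nL)\cdot\alpha_n=r\varepsilon$. Since $h_n$ is injective and has sign
$s$, we have $(h_nL)\cdot\alpha_n=s\varepsilon$. The two added endpoints are
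limit points, so they do not lie on $\alpha_n$. Therefore
\[
|\sigma_n\cdot\alpha_n|=r-s=
\begin{cases}k&(s=1),\\ k+1&(s=-1).\end{cases}
\]
This is positive in both cases, contrary to \eqref{zero}. Hence no
subsequence of $\Gr_\lambda(h_n)$ converges in $P(S)$; that is,
$\Gr_\lambda(h_n)\to\infty$. \qed

\section{Applications}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to show that every subsequence has a further subsequence with the
asserted limit. So we may take $h_n\to h_\infty$ as in Lemma \ref{bers}. If
$\lambda\ne0$, Theorem \ref{cont} gives
\[
\Psi_\lambda(\rho_n)=\Gr_\lambda(h_n)\longrightarrow
\Gr_\lambda(h_\infty)=\Psi_\lambda(\rho_\infty).
\]
Let $\lambda=0$. If $s=1$, then $h_n$ is a developing map of $\Psi_0(\rho_n)$
for all $n\le\infty$, and we are done. If $s=-1$, the $\bar Y_n$ are bounded.
Since $\rho_\infty\notin\QF$, the $X_n$ must leave every compact set. As
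$X_n$ is the conformal structure of $\Psi_0(\rho_n)$, we get
$\Psi_0(\rho_n)\to\infty=\Psi_0(\rho_\infty)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $\lambda=0$ the extension is the inclusion. Otherwise, note that by (I)
each structure in the closure of $\Q_0$ has an injective developing map $h$.
Sending it to $\Gr_\lambda(h)$ gives an extension, which is continuous by
Theorem \ref{cont}.
\end{proof}

\end{document}
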